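\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage[text={440pt,660pt},centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\Out}{\mathscr{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

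\begin{document}

\title[A central limit theorem for HJ equations]
{A central limit theorem for Hamilton--Jacobi equations in a dynamic random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hamilton--Jacobi equations; central limit theorem; superconcentration; large-time averages; stochastic homogenization}
\subjclass[2020]{35B27, 35B40, 35F21, 60F05, 60K35}

\begin{abstract}
We prove a central limit theorem for convex Hamilton--Jacobi equations in a stationary environment with unit range of dependence in time. It holds in every dimension and at every slope, it is centered at the ergodic limit, and it assumes nothing about the spatial dependence beyond stationarity. The Gaussian fluctuation is asymptotically measurable with respect to the spatially invariant events. Consequently, ergodicity in space alone forces the error at time $t$ to be $o(t^{1/2})$. We show that no better bound holds even among spatially mixing environments. This settles the conjecture of Guo, Jing, Tran and Zhang on the optimal rate for large-time averages. The same limit theorem holds for the metric problem wherever the effective Lagrangian is differentiable.
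\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the fluctuations of the solution $u^p$ of
\begin{equation}\label{eq:HJ}
\begin{cases}
u_t+H(x,t,Du,\omega)=0 &\text{in }\R^d\times(0,\infty),\\
u(x,0)=p\cdot x &\text{on }\R^d,
\end{cases}
\end{equation}
where $H$ is convex in the momentum, stationary, and has unit range of dependence in time. To first order, $u^p(0,t)\approx -t\ol H(p)$. We determine the term of order $t^{1/2}$.

\subsection{Motivations}
Equation \eqref{eq:HJ} is a model of random interface growth, and the size and law of its fluctuations are among the main questions about it; see \cite{BK}. Qualitative homogenization in time-dependent environments was proved in \cite{KV,Schwab,JST}. Guo, Jing, Tran and Zhang \cite{GJTZ} recently showed that independence in time gives a rate with no mixing assumption in space. For Lagrangians of growth $q>1$, they bound $|u^0(0,t)+t\ol H(0)|$ by a random multiple of
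\[
t^{1/2}\exp\bigl(C(\log\log t)(\log t)^{1/(2\wedge q)}\bigr),
\]
and they conjecture that the exponent $1/2$ is optimal \cite[Conjecture 1]{GJTZ}.

More is known for related models in two opposite situations. When the spatial variable is confined to a compact set, central limit theorems follow from loss of memory of the initial condition. This was done by Merlet \cite{Merlet} for finite max-plus systems and by Gu and Komorowski \cite{GK} for the viscous KPZ equation on a torus. (Rezakhanlou \cite{Rez} proved a central limit theorem for a class of time-independent Hamiltonians, notably in one dimension.) When the environment is built from independent local variables, the variance is instead sublinear. This was discovered by Benjamini, Kalai and Schramm \cite{BKS} in first-passage percolation and extended to polymers in \cite{AZ}. A power saving is now known for isotropic first-passage percolation \cite{BSS,AB}. These proofs use the product structure of the environment.

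A general stationary environment has neither compactness nor a product structure, and may carry correlations on infinitely many spatial scales. We show that one limit theorem nevertheless covers all such environments.

\subsection{Settings}
We identify the environment with the Lagrangian, the Legendre transform of $H$. Thus $\Omega$ is the space of continuous functions $L(x,t,v)$ on $\R^d\times\R\times\R^d$ that are convex in $v$, and $\bP$ is a Borel probability measure on $\Omega$. Let $\tau_{z,a}L=L(\cdot+z,\cdot+a,\cdot)$. For $I\subset\R$, let $\F_I$ be generated by the values of $L$ at times in $I$. We assume throughout:
\begin{enumerate}
\item[(H1)] $\bP$ is invariant under every $\tau_{z,a}$.
\item[(H2)] $\F_{\le a}$ and $\F_{\ge a+1}$ are independent for every $a\in\R$.
\item[(H3)] There is a deterministic convex superlinear $L_0:\R^d\to\R$ such that, with
$\nu_t:=\sup_{x,v}|L(x,t,v)-L_0(v)|$, all moments of $\int_0^1\nu_t\dd t$ are finite.
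\end{enumerate}
These follow from the hypotheses of \cite[Theorem 1.1]{GJTZ}. Indeed, (A2) there gives $|L(x,t,v)-L(0,s,v)|\le\nu'_t+\nu'_s$, where $\int_0^1\nu'_t\dd t$ is assumed to have an exponential moment. Averaging over $s$ and using the ergodic theorem gives (H3) with $L_0(v)=\E L(0,0,v)$.

For $s<t$, the metric $m(x,s;y,t)$ is the infimum of $\int_s^tL(\gamma(r),r,\dot\gamma(r))\dd r$ over absolutely continuous curves with $\gamma(s)=x$ and $\gamma(t)=y$. The solution of \eqref{eq:HJ} is given by the control formula
\[
u^p(x,t)=\inf_y\{p\cdot y+m(y,0;x,t)\}.
\]
The function $c_t(y):=\E m(0,0;y,t)$ is subadditive in $(y,t)$. Hence
\[
\ol L(v):=\lim_{t\to\infty}\frac{c_t(tv)}t=\inf_{t>0}\frac{c_t(tv)}t
\]
exists and is convex. It differs from $L_0$ by a bounded function, by \eqref{eq:basic} below. Its Legendre transform is $\ol H$. Our main object is the error
\[
w^p(x,t):=u^p(x,t)-p\cdot x+t\ol H(p).
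\]
Let $\I$ be the $\sigma$-field of events invariant under all the spatial shifts $\tau_{z,0}$. We call the environment \emph{ergodic in space} if $\I$ is trivial.

\subsection{Main results}

\begin{thm}\label{thm:clt}
There is a continuous positive semidefinite kernel $\Sigma$ on $\R^d\times\R^d$ with the following property. Let $p_1,\dots,p_k\in\R^d$ and $s_1,\dots,s_k>0$, and let $x_1(t),\dots,x_k(t)$ be arbitrary deterministic points. As $t\to\infty$, the vector
\[
\bigl(t^{-1/2}\,w^{p_i}(x_i(t),s_it)\bigr)_{1\le i\le k}
\]
converges, in law and with all moments, to the centered Gaussian vector with covariances $(s_i\wedge s_j)\Sigma(p_i,p_j)$.
\end{thm}

In particular,
\[
\sqrt t\,\Bigl(\frac{u^p(0,t)}t+\ol H(p)\Bigr)\Longrightarrow N\bigl(0,\Sigma(p,p)\bigr),
\qquad \E u^p(0,t)=-t\ol H(p)+o(\sqrt t).
\]
The limiting fluctuation is the same at all points of space, however far apart. The variance can be positive, as it is for a forcing that depends only on time. The next theorem shows that this requires a failure of ergodicity in space.

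\begin{thm}\label{thm:ergodic}
{\rm(i)} If the environment is ergodic in space, then $\Sigma\equiv0$, and for every $r<\infty$,
\[
\|w^p(0,t)\|_{L^r(\bP)}=o(\sqrt t)\qquad\text{locally uniformly in }p.
\]
{\rm(ii)} For every positive function $\theta$ with $\theta(t)\to0$, there is an environment $L=\frac12|v|^2+V(x,t)$ satisfying {\rm(H1)--(H3)}, with $V$ bounded, Lipschitz and mixing in space, such that
\[
\limsup_{t\to\infty}\frac{\bigl(\operatorname{Var}u^0(0,t)\bigr)^{1/2}}{\theta(t)\sqrt t}=\infty .
\]
\end{thm}

These theorems settle \cite[Conjecture 1]{GJTZ} for large-time averages. The exponent $1/2$ is optimal, even within the class of spatially mixing environments, and no slowly varying factor is needed. Yet the rate $t^{-1/2}$ itself is attained by no environment that is ergodic in space.

\begin{thm}\label{thm:metric}
Suppose that $\ol L$ is differentiable at $v$, and let $p=D\ol L(v)$. For every $r<\infty$,
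\[
\|m(0,0;tv,t)-t\ol L(v)-w^p(tv,t)\|_{L^r(\bP)}=o(\sqrt t).
\]
Hence $t^{-1/2}(m(0,0;tv,t)-t\ol L(v))$ converges to $N(0,\Sigma(p,p))$, in law and with all moments.
\end{thm}

The hypothesis holds for almost every $v$ by convexity. It cannot be dropped; see Appendix \ref{app}. For the homogenization problem we obtain the following.

\begin{cor}\label{cor:hom}
Let $g$ be convex and Lipschitz, and set
\[
u^\ep(x,t)=\inf_y\Bigl\{g(y)+\ep\, m\Bigl(\frac y\ep,0;\frac x\ep,\frac t\ep\Bigr)\Bigr\},\qquad
\ol u(x,t)=\min_v\{g(x-tv)+t\ol L(v)\}.
\]
Fix $(x,t)$ with $t>0$. If $\ol L$ is differentiable at a minimizer $v$ and $p=D\ol L(v)$, then $\ep^{-1/2}(u^\ep-\ol u)(x,t)$ converges in law to $N(0,t\Sigma(p,p))$ as $\ep\to0$.
\end{cor}

The limit theorems come from a linearization of the error. Let $\cD$ be the space of centered $\I$-measurable random variables $\phi$ that have all moments and are $\F_I$-measurable for some bounded $I$. Put $S_t\phi=\int_0^t\phi\circ\tau_{0,a}\dd a$.

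\begin{thm}\label{thm:lin}
For every $p\in\R^d$ and $\ep>0$ there is $\phi\in\cD$ such that
\[
\limsup_{(p',t)\to(p,\infty)}\ \sup_{x\in\R^d}\ t^{-1/2}\|w^{p'}(x,t)-S_t\phi\|_{L^2(\bP)}\le\ep .
\]
\end{thm}

The proof has three ingredients.

First, a time slab of length $T$ can be crossed at the ergodic cost, up to $\ep\sqrt T$ in the mean, by choosing among $J$ deterministic pairs of endpoints. The number $J$ does not depend on $T$ (Proposition \ref{prop:finite}).

Second, translating the environment of one slab in space changes the solution at a much later time by only $o(\sqrt T)$ (Proposition \ref{prop:shift}). The reason is that translating a very long slab affects only its two ends. Hence any sensitivity of the shorter slabs inside it must be cancelled by interactions between them. These interactions are summable over the scales.

Third, these two facts let us move a good crossing to wherever the optimal curve needs it. This bounds the effect of inserting a slab from above by a spatially invariant quantity. The two sides of the bound have nearly the same mean, so the bound is nearly an equality. This identifies the martingale increments of the solution (Proposition \ref{prop:lin}).

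Several tools are borrowed. The martingale estimate in Lemma \ref{lem:conc} follows Kesten \cite{Kesten} and \cite{GJTZ}. The convex hull argument in Proposition \ref{prop:bias} is due to Alexander \cite{Alexander}. Coarse-graining of slab endpoints is used for isotropic models in \cite{AB}; having no information on the curvature of $\ol L$, we shape the cells using John's theorem. The use of translations to improve a variance bound originates in \cite{BKS}. The telescoping of Efron--Stein interaction terms over scales appears in the work of Su \cite{Su} on planar optimization problems, and is related to Tsirelson's treatment of classical noises \cite{Tsirelson}.

Our results do not give the true fluctuation exponent when $\Sigma=0$. As in \cite{GJTZ}, forcing that is white in time is not covered.

\subsection*{Notations}
We write $\|\cdot\|_r$ for the norm of $L^r(\bP)$, and $\nu(G)=\int_G\nu_t\dd t$. Constants $C$ and $C_r$ depend only on $d$, the moments in (H3), and $r$ where indicated. They do not depend on $p$. Constants $C_p$ may also depend on $L_0$ and on a bound for $|p|$.

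\subsection*{Organization of the paper}
Section \ref{sec:conc} contains concentration and localization estimates. Sections \ref{sec:mean}, \ref{sec:shift} and \ref{sec:lin} give the three ingredients above. The main results are proved in Section \ref{sec:main}, and the examples are in Appendix \ref{app}.

\section{Concentration estimates and localization of optimal curves}\label{sec:conc}

\subsection{Basic bounds}
By (H3) and Jensen's inequality,
\begin{equation}\label{eq:basic}
\Bigl|m(x,s;y,t)-(t-s)L_0\Bigl(\frac{y-x}{t-s}\Bigr)\Bigr|\le\nu([s,t]).
\end{equation}
The optimal curves and endpoints used below exist by Tonelli's theorem, and we choose them measurably.

A \emph{cost} on a bounded interval $I$ is a finite random variable of the form
\[
f=\inf_{\gamma\in\mathcal A}\Bigl\{\int_IL(\gamma(r),r,\dot\gamma(r))\dd r+\kappa(\gamma)\Bigr\},
\]
where the family $\mathcal A$ and the function $\kappa$ are deterministic. To \emph{erase} a set of times $G$ is to replace $L$ by $L_0$ at these times. This changes a cost by at most $\nu(G)$.

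\begin{lem}\label{lem:conc}
Let $f$ be a cost on $I$ and $\cM_a=\E[f\mid\F_{\le a}]$. For $r\ge2$ and $a<a'$,
\[
\|\cM_{a'}-\cM_a\|_r\le C_r(1+a'-a)^{1/2},\qquad \|f-\E f\|_r\le C_r(1+|I|)^{1/2}.
\]
\end{lem}

\begin{proof}
After erasing $[a,a+2]$, the cost depends only on $\F_{\le a}$ and $\F_{\ge a+2}$. By (H2), its conditional expectations given $\F_{\le a}$ and $\F_{\le a+1}$ then agree. So $\|\cM_{a+1}-\cM_a\|_r\le2\|\nu([a,a+2])\|_r$. The first bound follows from the inequalities of Burkholder and Minkowski. For the second, if $I=[s,t]$, then $\cM_{s-1}=\E f$ and $\cM_t=f$.
\end{proof}

Suppose that $(f_x)$ is a family of costs on $[s,t]$, and that $X$ is measurable with respect to $\F_{\le s}$, or with respect to $\F_{\ge t}$. Erasing the unit interval at the corresponding end makes the family independent of $X$. Hence
\begin{equation}\label{eq:decouple}
\E f_X\le\sup_x\E f_x+C,\qquad \|f_X\|_r\le\sup_x\|f_x\|_r+C_r,
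\end{equation}
where $x$ ranges over the possible values of $X$.

\subsection{The tilted metric}
Define
\[
b(t)=\sup_{0<t'\le t}\ \sup_{y\in\R^d}\bigl(c_{t'}(y)-t'\ol L(y/t')\bigr).
\]
By \eqref{eq:basic} and subadditivity, $0\le b(t)\le Ct$ and $b(kt)\le kb(t)$ for integers $k\ge1$. For a slope $p$, set
\begin{gather*}
m^p(x,s;y,t)=m(x,s;y,t)-p\cdot(y-x)+(t-s)\ol H(p),\\
W^p_t=\inf_ym^p(0,0;y,t),\qquad h^p(t)=\E W^p_t,\qquad e^p(t)=\inf_y\E m^p(0,0;y,t).
\end{gather*}
We work with $W^p_t$ until Section \ref{sec:main}, where a reflection turns it into $w^p(0,t)$.

It is convenient to use a moving frame. Choose $v_p\in\partial\ol H(p)$ and write
\[
\tilde m(x,s;y,t)=m^p(x+sv_p,s;y+tv_p,t),\qquad \tilde c_t(y)=\E\tilde m(0,0;y,t).
\]
The law of $\tilde m$ is stationary. The convex function
$\ell(v)=\ol L(v+v_p)-p\cdot(v+v_p)+\ol H(p)$ satisfies $\ell\ge0=\ell(0)$, and
\begin{equation}\label{eq:tilted}
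0\le t\ell(y/t)\le\tilde c_t(y)\le t\ell(y/t)+b(t).
\end{equation}
In particular, $h^p(t)\le e^p(t)\le b(t)$, and $0\le e^p(t)/t\le\tilde c_t(0)/t\to0$.

\subsection{Cells adapted to the effective Lagrangian}\label{sec:cells}
Fix $p$ and a time scale $s\ge1$, and put $\lambda=b(s)+\sqrt s$. The set
$K=\{y:s\ell(y/s)\le\lambda\}$ is compact and convex, with $0$ in its interior. By John's theorem, there are a Euclidean norm $|\cdot|_*$ and a point $\zeta$ such that
\[
\{|y-\zeta|_*\le1\}\subset K\subset\{|y-\zeta|_*\le d\}.
\]
Thus $|\zeta|_*\le d$ and $K\subset\{|y|_*\le2d\}$. It follows that $s\ell(y/s)\ge\lambda$ when $|y|_*=2d$. By convexity, $s\ell(y/s)\ge\lambda|y|_*/(2d)$ when $|y|_*\ge2d$. Therefore
\begin{gather}
0\le\tilde c_s(y)\le2\lambda\qquad\text{if }|y-\zeta|_*\le1,\label{eq:cheap}\\
t\ell(y/t)\ge\lambda\Bigl(\frac{|y|_*}{2d}-\frac ts\Bigr)\qquad\text{for all }y\in\R^d,\ t>0.\label{eq:coercive}
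\end{gather}

Let $\cZ$ be the lattice $d^{-1/2}\mathbb Z^d$ in coordinates orthonormal for $|\cdot|_*$. Let $[x]$ be a nearest lattice point to $x$, and $Q_z=\{x:|x-z|_*\le1\}$, so that $x\in Q_{[x]}$. For $\bz=(z,z')\in\cZ^2$ and $I=[t_1,t_2]$, put $|\bz|_*=|z|_*+|z'|_*$ and
\[
\mu_I(\bz)=\min_{x\in Q_z,\ x'\in Q_{z'}}\tilde m(x,t_1;x',t_2).
\]
Let $(X,X')$ attain this minimum. Join $z-\zeta$ to $X$, and $X'$ to $z'+\zeta$, each in time $s$. By \eqref{eq:cheap}, Lemma \ref{lem:conc} and \eqref{eq:decouple},
\begin{equation}\label{eq:buffer}
\tilde m(z-\zeta,t_1-s;z'+\zeta,t_2+s)\le\mu_I(\bz)+\beta_I(\bz),\qquad\|\beta_I(\bz)\|_r\le C_r\lambda,
\end{equation}
where $\beta_I(\bz)$ is the cost of the two added pieces. Taking expectations gives
\begin{equation}\label{eq:mumean}
\E\mu_I(\bz)\ge\tilde c_{|I|+2s}(z'-z+2\zeta)-C\lambda\ge e^p(|I|+2s)-C\lambda .
\end{equation}

The next lemma says that an optimal curve has few cells to choose from.

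\begin{lem}\label{lem:select}
Let $A\ge1$ and $0\le t_1<t_2\le t\le As$. Let $\gamma$ be optimal for $W^p_t$, written in the moving frame, and let $Z=([\gamma(t_1)],[\gamma(t_2)])$. Then $\||Z|_*\|_r\le C_rA$ for every $r$. Moreover, with $r_0=32d$, every family of random variables $(\xi_\bz)_{\bz\in\cZ^2}$ satisfies
\begin{equation}\label{eq:select}
\|\xi_Z\|_2\le CA^{1/8}\sup_\bz\|\xi_\bz\|_{r_0}.
\end{equation}
\end{lem}

\begin{proof}
Fix $t'\in(0,t)$. For $\bz=(z,z')$, let $f_\bz=\mu_{[0,t']}(0,z)+\mu_{[t',t]}(z,z')$. By \eqref{eq:mumean}, \eqref{eq:tilted} and \eqref{eq:coercive},
\[
\E f_\bz\ge\lambda\Bigl(\frac{|z|_*+|z'-z|_*}{2d}-CA\Bigr)\ge\lambda\Bigl(\frac{|\bz|_*}{4d}-CA\Bigr).
\]
Set $\Xi=\sup_\bz(1+|\bz|_*)^{-1/2}|f_\bz-\E f_\bz|$. For $r>4d$, bound $\Xi^r$ by the sum over $\bz$ and apply Lemma \ref{lem:conc}. This gives $\|\Xi\|_r\le C_r\sqrt{As}\le C_r\sqrt A\,\lambda$.

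For $Z'=([\gamma(t')],[\gamma(t)])$ we have $f_{Z'}\le W^p_t\le\tilde m(0,0;0,t)$. By Young's inequality,
\[
|Z'|_*\le C\bigl(A+\lambda^{-1}|\tilde m(0,0;0,t)|+\lambda^{-2}\Xi^2\bigr).
\]
Also $\|\tilde m(0,0;0,t)\|_r\le b(As)+C_r\sqrt{As}\le C_rA\lambda$. Since $t'$ is arbitrary, the first claim follows.

For the second, write $|\xi_Z|\le(1+|Z|_*)^{1/8}\sup_\bz(1+|\bz|_*)^{-1/8}|\xi_\bz|$. Apply H\"older's inequality, using $\sum_\bz(1+|\bz|_*)^{-r_0/8}\le C$.
\end{proof}

Apply \eqref{eq:select} to $\xi_\bz=\mu_I(\bz)-\E\mu_I(\bz)$, where $I=[t_1,t_2]$. Together with \eqref{eq:mumean}, this yields
\begin{equation}\label{eq:muZ}
\E[\mu_I(Z)]\ge e^p(|I|+2s)-C\lambda-CA^{1/8}(1+|I|)^{1/2}.
\end{equation}

\section{The mean of the metric and a finite family of crossings}\label{sec:mean}

This section proves the following two statements.

\begin{prop}\label{prop:bias}
For $t\ge1$, we have $b(t)\le C\sqrt t$.
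\end{prop}

\begin{prop}\label{prop:finite}
For every $\ep>0$ there is an integer $J$ with the following property. For all $p\in\R^d$ and $T\ge J$, there are deterministic $x_j,y_j\in\R^d$, $1\le j\le J$, such that
\[
\E\min_{1\le j\le J}m^p(x_j,0;x_j+y_j,T)\le\ep\sqrt T .
\]
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:bias}]
We estimate $e^p$ in terms of $b$, and then $b$ in terms of $e^p$.

\step1 Let $s\ge1$, $T\ge3s$ and $t=T-2s$. Split an optimal curve for $W^p_{2t}$ at time $t$, and apply \eqref{eq:muZ} to both halves, with $A=2t/s$. We get
\[
e^p(2t)\ge h^p(2t)\ge2e^p(T)-C\bigl(b(s)+(T/s)^{1/8}\sqrt T\bigr).
\]
Since $e^p(2T)\le e^p(2t)+\tilde c_{4s}(0)\le e^p(2t)+4b(s)$,
\[
e^p(T)\le\tfrac12e^p(2T)+C\bigl(b(s)+(T/s)^{1/8}\sqrt T\bigr).
\]
Iterate this with $s$ fixed. As $2^{-k}e^p(2^kT)\to0$, we obtain
\begin{equation}\label{eq:e}
\sup_pe^p(T)\le C\bigl(b(s)+(T/s)^{1/8}\sqrt T\bigr).
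\end{equation}

\step2 The Legendre transform of $c_T$ is $T\ol H(p)-e^p(T)$. So the convex envelope of $c_T$ takes at $Tv$ the value $T\ol L(v)+\Delta_T(v)$, where
\begin{equation}\label{eq:Delta}
\Delta_T(v)=\sup_p\bigl\{e^p(T)-T\bigl(\ol L(v)+\ol H(p)-p\cdot v\bigr)\bigr\}\le\sup_pe^p(T).
\end{equation}
By Carath\'eodory's theorem, this value is the infimum of $\sum_{j=0}^d\alpha_jc_T(y_j)$ over convex combinations $Tv=\sum_{j=0}^d\alpha_jy_j$.

Fix such a combination and $t>0$. Write $\alpha_jt/T=k_j+\theta_j$, with $k_j$ an integer and $\theta_j\in[0,1)$. Then $(tv,t)$ is the sum over $j$ of $k_j$ copies of $(y_j,T)$ and one copy of $\theta_j(y_j,T)$. If $\theta_j>0$, the last piece has mean cost at most
$\theta_jT\ol L(y_j/T)+b(T)\le\theta_jc_T(y_j)+b(T)$. Subadditivity now gives
\begin{equation}\label{eq:hull}
c_t(tv)-t\ol L(v)\le\frac tT\Delta_T(v)+(d+1)b(T).
\end{equation}

\step3 By \eqref{eq:e}--\eqref{eq:hull} with $s=T/k$, there is $C_1$ such that
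\[
b(nT)\le(d+1)b(T)+C_1n\bigl(b(T/k)+k^{1/8}\sqrt T\bigr)\qquad\text{for }n\ge1,\ T\ge k\ge3.
\]
Choose $n$ with $(d+1)/\sqrt n\le1/4$, and then $k$ with $C_1\sqrt{n/k}\le1/4$. For times up to $nk$, use $b(t)\le Ct$. The finite quantity $b_*(t)=\sup_{1\le t'\le t}b(t')/\sqrt{t'}$ then satisfies $b_*(t)\le\frac12b_*(t)+C$.
\end{proof}

From now on, $\sqrt s\le\lambda\le C\sqrt s$ in Section \ref{sec:cells}.

\begin{lem}\label{lem:h}
For $t\ge1$, we have $-C\le h^p(t)\le C\sqrt t$. For $1\le s\le t$ and $0<s'\le s$,
\begin{equation}\label{eq:time}
\|W^p_{t+s'}-W^p_t\|_2\le C(t/s)^{1/8}\sqrt s .
\end{equation}
\end{lem}

\begin{proof}
The upper bound follows from $h^p\le b$. Applying \eqref{eq:muZ} with $s=t$ and $I=[0,t]$ gives $h^p(t)\ge-C\sqrt t$. By concatenation and \eqref{eq:decouple}, $h^p(t+t')\le h^p(t)+h^p(t')+C$. So $h^p(t)+C\ge h^p(nt)/n\ge-C\sqrt{t/n}$ for all $n$, which gives the lower bound.

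Let $Y$ be an optimal endpoint for $W^p_t$ in the moving frame. Let $Z$ record the cells of an optimal curve for $W^p_{t+s'}$ at times $t$ and $t+s'$. Then
\[
\mu_{[t,t+s']}(Z)\le W^p_{t+s'}-W^p_t\le\tilde m(Y,t;Y,t+s').
\]
The right side has $L^2$ norm at most $C\sqrt s$, by \eqref{eq:decouple}. For fixed $\bz$, the negative part of $\mu_{[t,t+s']}(\bz)$ has $L^{r_0}$ norm at most $C\sqrt s$, by \eqref{eq:mumean} and Lemma \ref{lem:conc}. Now use \eqref{eq:select} with $A=2t/s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:finite}]
Let $n$ be a large integer, $T\ge n+2$, $s=T/(n+2)$ and $A=n^2$. Split an optimal curve for $W^p_{n^2s}$ into $n$ pieces of duration $ns$. Their total mean cost is $h^p(n^2s)\le Cn\sqrt s$. So one of the pieces, with time interval $I$ and pair of cells $Z$, satisfies $\E[\mu_I(Z)]\le C\sqrt s$.

Let $\xi_\bz$ be the left side of \eqref{eq:buffer}. It is a cost between deterministic endpoints, over an interval of length $T$. By \eqref{eq:buffer} and \eqref{eq:select},
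\[
\E[\xi_Z]\le Cn^{1/4}\sqrt s\le Cn^{-1/4}\sqrt T .
\]
Since $\E\xi_\bz\ge0$, Lemma \ref{lem:conc} and \eqref{eq:select} give $\|(\xi_Z)_-\|_2\le Cn^{1/4}\sqrt T$. Also $\|\xi_{(0,0)}\|_2\le C\sqrt T$, because $\tilde c_T(2\zeta)\le2\tilde c_s(\zeta)+\tilde c_{ns}(0)$. Now
\[
\min_{|\bz|_*\le n^3}\xi_\bz\le\xi_Z+\bigl(|\xi_{(0,0)}|+(\xi_Z)_-\bigr)\one_{\{|Z|_*>n^3\}},
\]
and $\bP(|Z|_*>n^3)\le Cn^{-2}$ by Lemma \ref{lem:select}. So the minimum has mean at most $Cn^{-1/4}\sqrt T$. It involves at most $Cn^{6d}$ pairs. Choose $n$ with $Cn^{-1/4}\le\ep$, return to the original frame, and translate in time.
\end{proof}

\section{Spatial translation of a time slab}\label{sec:shift}

Fix sequences $p_n\to p$ and $N_n\to\infty$. In this section and in the proof of Proposition \ref{prop:lin}, we use the original frame and write
\[
W=W^{p_n}_{N},\qquad B=[a,a+T],\qquad B^\circ=[a+1,a+T-1],
\]
where $T=2^k\ge4$. The horizon $N$ and the position $a$ are parameters. We let $\Av_n$ denote the uniform average over
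\[
N\in[N_n,N_n+N_n^{3/4}],\qquad a\in(0,N_n-T).
\]
Let $W^{B,z}$ be the value of $W$ after erasing $B\setminus B^\circ$ and replacing $L$ by $\tau_{z,0}L$ on $B^\circ$.

The $\sigma$-field $\Out_B=\F_{\le a}\vee\F_{\ge a+T}$ is independent of $\F_{B^\circ}$, by two applications of (H2). Given $\Out_B$, the variable $W^{B,z}$ is a cost on $B^\circ$ whose law does not depend on $z$. By Lemma \ref{lem:conc},
\begin{equation}\label{eq:cond}
\|W^{B,0}-\E[W^{B,0}\mid\Out_B]\|_r+\|W^{B,z}-W^{B,0}\|_r\le C_r\sqrt T .
\end{equation}
The main result of this section improves the bound on the second term.

\begin{prop}\label{prop:shift}
After passing to a subsequence in $n$, there are numbers $\delta_k\to0$ such that, for all $k\ge2$ and $z\in\R^d$,
\[
\limsup_{n\to\infty}\Av_n\|W^{B,z}-W^{B,0}\|_2^2\le\delta_k^2\,T,\qquad T=2^k .
\]
\end{prop}

It is essential that $\delta_k$ does not depend on $z$.

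\begin{proof}
For slabs of length $2^k$, define
\begin{align*}
V_{k,n}&=2^{-k}\Av_n\|W^{B,0}-\E[W^{B,0}\mid\Out_B]\|_2^2,\\
U_{k,n}(z)&=2^{-k}\Av_n\|W^{B,z}-W^{B,0}\|_2^2 .
\end{align*}
Both are bounded by $C$. Pass to a subsequence along which $V_{k,n}\to V_k$ for every $k$, and put $U_k(z)=\limsup_nU_{k,n}(z)$.

\step1 (Comparison of consecutive scales) Let $B$ have length $2^{k+1}$, with halves $B_1$ and $B_2$. Let $F$ be $W$ with $B\setminus(B_1^\circ\cup B_2^\circ)$ erased. It is a function of three independent inputs: the environment outside $B$, in $B_1^\circ$, and in $B_2^\circ$. Let $E_i$ integrate out the environment in $B_i^\circ$, and let $P_i$ translate that environment by $z$. The $P_i$ are unitary, commute with $E_1$ and $E_2$, and satisfy $P_iE_i=E_i$. Decompose $F$ orthogonally as
\[
F=E_1E_2F+(1-E_1)E_2F+E_1(1-E_2)F+F_{12},
\]
where $F_{12}=(1-E_1)(1-E_2)F$. Each $P_i$ preserves the four subspaces. Consequently,
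\begin{align*}
\|(1-E_1)F\|_2^2+\|(1-E_2)F\|_2^2&=\|(1-E_1E_2)F\|_2^2+\|F_{12}\|_2^2,\\
\|(P_1-1)F\|_2^2+\|(P_2-1)F\|_2^2&\le\|(P_1P_2-1)F\|_2^2+8\|F_{12}\|_2^2 .
\end{align*}

We have $E_iF=\E[F\mid\Out_{B_i}]$ and $E_1E_2F=\E[F\mid\Out_B]$. Only four units of time were erased, and $\nu$ is unchanged by spatial translation. So each of
\[
F-W^{B_i,0},\qquad F-W^{B,0},\qquad P_iF-W^{B_i,z},\qquad P_1P_2F-W^{B,z}
\]
has $L^2$ norm at most $C$. By \eqref{eq:cond}, the six squared norms above that do not involve $F_{12}$ differ by $O(2^{k/2})$ from those defining $V$ and $U$.

Average over the parameters and divide by $2^{k+1}$. The change in the range of $a$ contributes $o(1)$ as $n\to\infty$. With $X_{k,n}=2^{-k-1}\Av_n\|F_{12}\|_2^2\ge0$, we find
\begin{align*}
V_{k,n}-V_{k+1,n}&=X_{k,n}+O(2^{-k/2})+o(1),\\
U_{k,n}(z)-U_{k+1,n}(z)&\le8X_{k,n}+O(2^{-k/2})+o(1),
\end{align*}
uniformly in $z$. The first line gives $0\le V_{k+1}\le V_k+C2^{-k/2}$, so $V_k$ has a limit $V_\infty$. The two lines together give, for $k'>k$,
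\begin{equation}\label{eq:telescope}
U_k(z)\le U_{k'}(z)+8(V_k-V_{k'})+C2^{-k/2}.
\end{equation}

\step2 (Very long slabs) We claim that $U_k(z)\to0$ as $k\to\infty$, for each fixed $z$. Let $\gamma$ be optimal for $W$. Comparison with the constant curve gives
\[
\int_0^N\bigl(L_0(\dot\gamma)-p_n\cdot\dot\gamma\bigr)\dd t\le NL_0(0)+2\nu([0,N]).
\]
By superlinearity, $\E\int_0^N|\dot\gamma|\dd t\le C_pN$. Let $\mathcal E$ be the event that $\gamma$ has displacement at most $R$ on both unit intervals of $B\setminus B^\circ$. For large $n$, Markov's inequality gives $\Av_n\bP(\mathcal E^c)\le C_p/R$.

As a competitor for $W^{B,z}$, use $\gamma$ outside $B$, use $\gamma-z$ on $B^\circ$, and interpolate linearly on the two unit intervals. On $\mathcal E$, this gives
\[
W^{B,z}-W^{B,0}\le C(L_0,R,z)+2\nu(B\setminus B^\circ).
\]
The left side has mean zero, so its $L^1$ norm is twice that of its positive part. Using \eqref{eq:cond} on $\mathcal E^c$, we get
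\[
\limsup_n\Av_n\|W^{B,z}-W^{B,0}\|_1\le2C(L_0,R,z)+C+C_p\sqrt{T/R}.
\]
Since $R$ is arbitrary, this is $o(\sqrt T)$ as $k\to\infty$. The claim follows from \eqref{eq:cond} and H\"older's inequality in the form
\begin{equation}\label{eq:holder}
\Av_n\E X^2\le(\Av_n\E|X|)^{2/3}(\Av_n\E X^4)^{1/3}.
\end{equation}

Let $k'\to\infty$ in \eqref{eq:telescope}. The proposition follows, with $\delta_k^2=8|V_k-V_\infty|+C2^{-k/2}$.
\end{proof}

\section{Linearization of the fluctuations}\label{sec:lin}

We treat the random part and the mean separately.

\begin{prop}\label{prop:lin}
For every $p$ and $\ep>0$, there is $\phi\in\cD$ with
\[
\limsup_{(p',t)\to(p,\infty)}t^{-1/2}\|W^{p'}_t-h^{p'}(t)-S_t\phi\|_2\le\ep .
\]
\end{prop}

\begin{prop}\label{prop:mean}
We have $h^p(t)=o(\sqrt t)$, locally uniformly in $p$.
\end{prop}

For $\phi,\psi\in\cD$, the function $a\mapsto\E[\phi\,(\psi\circ\tau_{0,a})]$ has compact support by (H2). So the limit
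\[
\langle\phi,\psi\rangle:=\lim_{t\to\infty}t^{-1}\E[S_t\phi\,S_t\psi]=\int_\R\E[\phi\,(\psi\circ\tau_{0,a})]\dd a
\]
exists. We write $\sigma(\phi)=\langle\phi,\phi\rangle^{1/2}$ for the associated seminorm.

\begin{proof}[Proof of Proposition \ref{prop:lin}]
We prove the statement with $C\ep^{1/3}$ in place of $\ep$. Fix $p_n\to p$ and $N_n\to\infty$, and pass to the subsequence of Proposition \ref{prop:shift}. Let $J=J(\ep)$ be given by Proposition \ref{prop:finite}, and let $T=2^k\ge J+2$.

\step1 (An invariant cost for the slab) Take the points $x_j,y_j$ of Proposition \ref{prop:finite} for the slope $p$ and the duration $T-2$. Set
\[
\xi_j(x)=m^p(x,a+1;x+y_j,a+T-1),\qquad M=\min_j\xi_j(x_j).
\]
Let $\Gamma_j$ be the event that $j$ is the first index attaining this minimum. Define
\[
\alpha_j=\bP(\Gamma_j\mid\I),\qquad\Phi_j=\E[M\one_{\Gamma_j}\mid\I],\qquad\Phi=\sum_j\Phi_j=\E[M\mid\I].
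\]
Then $\sum_j\alpha_j=1$, $\E\Phi\le\ep\sqrt T$ and $\|\Phi-\E\Phi\|_r\le C_r\sqrt T$.

By the mean ergodic theorem, the averages
\begin{equation}\label{eq:averages}
\fint_{|z|\le R}\one_{\Gamma_j}\circ\tau_{x+z,0}\dd z,\qquad
\fint_{|z|\le R}(M\one_{\Gamma_j})\circ\tau_{x+z,0}\dd z
\end{equation}
are within $\eta_R$ of $\alpha_j$ and $\Phi_j$, respectively, in $L^2$, where $\eta_R\to0$ as $R\to\infty$. By stationarity, $\eta_R$ does not depend on $x$ or $a$. In particular, $\alpha_j$ and $\Phi$ are $\F_{B^\circ}$-measurable. Thus
\begin{equation}\label{eq:phik}
\Phi-\E\Phi=T\,\phi_k\circ\tau_{0,a}
\end{equation}
for some $\phi_k\in\cD$ that depends only on $p$, $\ep$ and $k$.

\step2 (Removing the slab) Join the past and the future of $B$ with a displacement $y$:
\[
F(y)=\min_{x,x'}\bigl\{m^{p_n}(0,0;x,a)+m^{p_n}(x+y,a+T;x',N)\bigr\}.
\]
The environment after time $a+T$ is stationary in space and independent of $\F_{\le a+T-1}$. Therefore
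\begin{equation}\label{eq:Psi}
\E[F(y)\mid\F_{\le a+T-1}]=\Psi,
\end{equation}
where $\Psi$ is $\F_{\le a}$-measurable and does not depend on $y$.

After erasing $[a-1,a]$, the variables $F(0)$ and $W^{p_n}_{N-T}$ have the same law. So $|\E\Psi-h^{p_n}(N-T)|\le C$. The average of $h^{p_n}(N)-h^{p_n}(N-T)$ over $N$ telescopes, and by Lemma \ref{lem:h} it is $O(TN_n^{-1/4})$. Hence
\begin{equation}\label{eq:meanF}
\limsup_n\bigl|\Av_n\E[W^{B,0}-\Psi]\bigr|\le C .
\end{equation}

\step3 (Inserting the slab) Let $G_j=W^{B,0}-F(y_j)$ and
\[
\cR=W^{B,0}-\sum_j\alpha_jF(y_j)-\Phi=\sum_j(\alpha_jG_j-\Phi_j).
\]
We claim that there is $k_0$ such that, for all $k\ge k_0$,
\begin{equation}\label{eq:key}
\limsup_n\Av_n\E|\cR|\le2\ep\sqrt T .
\end{equation}

Let $X_j$ be an $\Out_B$-measurable minimizing $x$ for $F(y_j)$. Consider the curve that follows the two optimal pieces of $F(y_j)$, rests on the two erased intervals, and crosses $B^\circ$ optimally from $X_j$ to $X_j+y_j$. For large $n$, replacing $p_n$ by $p$ changes the cost of this crossing by at most $1$. Thus, for every $z$,
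\begin{equation}\label{eq:insert}
W^{B,z}\le F(y_j)+\xi_j(X_j+z)+C_p .
\end{equation}

Let $\alpha_j^R$ and $\Phi_j^R$ be the averages \eqref{eq:averages} with $x=X_j$. Use \eqref{eq:insert} with $z+x_j$ in place of $z$, multiply by $\one_{\Gamma_j}\circ\tau_{X_j+z,0}$, and average over $|z|\le R$. Since $M=\xi_j(x_j)$ on $\Gamma_j$, the result is
\begin{equation}\label{eq:weighted}
\alpha_j^RG_j\le\Phi_j^R+C_p\alpha_j^R+\fint_{|z|\le R}|W^{B,z+x_j}-W^{B,0}|\dd z .
\end{equation}

We next remove the superscripts $R$. Conditionally on $\Out_B$, the point $X_j$ is deterministic. So $\alpha_j^R-\alpha_j$ and $\Phi_j^R-\Phi_j$ have conditional $L^2$ norm at most $\eta_R$, and $\sum_j\E\alpha_j^R=1$. Split $G_j$ into $\E[G_j\mid\Out_B]$ and the rest, and use \eqref{eq:cond}. This gives
\[
\E|(\alpha_j-\alpha_j^R)G_j|\le\eta_R\bigl(C\sqrt T+\E|G_j|\bigr).
\]
By \eqref{eq:insert} with $z=0$, we have $\E(G_j)_+\le\E|\xi_j(0)|+C_p$. Together with \eqref{eq:meanF}, this shows that $\Av_n\E|G_j|$ stays bounded as $n\to\infty$.

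Sum \eqref{eq:weighted} over $j$. Let $n\to\infty$ with $R$ fixed, and then let $R\to\infty$. The last term of \eqref{eq:weighted} is controlled by Proposition \ref{prop:shift} and Fatou's lemma, which applies because of \eqref{eq:cond}. We obtain
\[
\limsup_n\Av_n\E\cR_+\le C_p+J\delta_k\sqrt T .
\]
On the other hand, \eqref{eq:Psi} gives $\E\cR=\E[W^{B,0}-\Psi]-\E\Phi$. So \eqref{eq:meanF} implies
\[
\liminf_n\Av_n\E\cR\ge-C-\ep\sqrt T .
\]
Since $|\cR|=2\cR_+-\cR$, the left side of \eqref{eq:key} is at most $C_p+(2J\delta_k+\ep)\sqrt T$. As $J$ does not depend on $k$, the claim follows.

\step4 (Martingale increments) Let $k\ge k_0$ and $\cM_t=\E[W\mid\F_{\le t}]$. Define
\[
D_a=\cM_{a+T}-\cM_a-(\Phi-\E\Phi).
\]
By \eqref{eq:Psi}, the conditional expectation of $\sum_j\alpha_jF(y_j)+\Phi$ is $\Psi+\Phi$ given $\F_{\le a+T-1}$, and is $\Psi+\E\Phi$ given $\F_{\le a}$. Both $W-W^{B,0}$ and $\cM_{a+T}-\cM_{a+T-1}$ have $L^1$ norm at most $C$. Hence $\E|D_a|\le2\E|\cR|+C$. Also $\|D_a\|_4\le C\sqrt T$. After increasing $k_0$, \eqref{eq:key} and \eqref{eq:holder} give
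\[
\limsup_n\Av_n\|D_a\|_2^2\le C\ep^{2/3}T .
\]

The variable $D_a$ is $\F_{\le a+T}$-measurable and has mean zero given $\F_{\le a}$. So $D_a$ and $D_{a'}$ are orthogonal when $|a-a'|\ge T$, and
\[
\Bigl\|\frac1T\int_0^{N_n-T}D_a\dd a\Bigr\|_2^2\le\frac2T\int_0^{N_n-T}\|D_a\|_2^2\dd a .
\]
For large $n$, the average of the right side over $N$ is at most $C\ep^{2/3}N_n$. By \eqref{eq:phik}, the variable on the left equals
\[
\fint_{N_n-T}^{N_n}\cM_t\dd t-\fint_0^T\cM_t\dd t-S_{N_n-T}\phi_k .
\]
By Lemma \ref{lem:conc}, this differs from $W-\E W-S_{N_n}\phi_k$ by $o(\sqrt{N_n})$ in $L^2$. By \eqref{eq:time} with $s=N_n^{3/4}$, the same bound holds for $W-W^{p_n}_{N_n}$. Both bounds are uniform in $N$. We conclude that, along our subsequence,
\begin{equation}\label{eq:subseq}
\limsup_nN_n^{-1/2}\|W^{p_n}_{N_n}-h^{p_n}(N_n)-S_{N_n}\phi_k\|_2\le C\ep^{1/3}\qquad\text{for all }k\ge k_0 .
\end{equation}

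\step5 (Removing the subsequence) The threshold $k_0$ depends on the subsequence, but the variables $\phi_k$ do not. Fix one subsequence for which \eqref{eq:subseq} holds, and let $\phi=\phi_{k_0}$. By the triangle inequality, $\sigma(\phi_k-\phi)\le2C\ep^{1/3}$ for all $k\ge k_0$.

Any other sequence $(p_n,N_n)\to(p,\infty)$ has a subsequence on which the bound in \eqref{eq:subseq} holds for all large $k$. On that subsequence it also holds for $\phi$, with $3C$ in place of $C$. This proves the proposition.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mean}]
Let $p$ range over a compact set; all limits below are uniform in $p$. The variables $S_t\phi$ are invariant under spatial shifts. So Proposition \ref{prop:lin} and interpolation with Lemma \ref{lem:conc} give
\begin{equation}\label{eq:flat}
\sup_x\|W^p_t\circ\tau_{x,0}-W^p_t\|_{r_0}=o(\sqrt t).
\end{equation}

Fix an integer $n$, and use the cells of Section \ref{sec:cells} with $s=t/n$ and $A=2n$. Write $\tilde W_{a}(x)=\inf_y\tilde m(x,a;y,2t)$. As in \eqref{eq:buffer}, for each $z\in\cZ$,
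\[
\min_{Q_z}\tilde W_t\ge\tilde W_{t-s}(z-\zeta)-\beta_z,\qquad\|\beta_z\|_{r_0}\le C\sqrt s .
\]
By \eqref{eq:flat}, the right side can be written as $\tilde W_{t-s}(0)-\xi_z$, where $\sup_z\|\xi_z\|_{r_0}\le C\sqrt s+o(\sqrt t)$. If $\gamma$ is optimal for $W^p_{2t}$, it follows that
\[
W^p_{2t}\ge W^p_t+\tilde W_{t-s}(0)-\xi_{[\gamma(t)]}.
\]
Take expectations. Using \eqref{eq:select}, and then \eqref{eq:time} to compare $\E\tilde W_{t-s}(0)=h^p(t+s)$ with $h^p(t)$, we get
\[
2h^p(t)-h^p(2t)\le Cn^{1/8}\bigl(\sqrt{t/n}+o(\sqrt t)\bigr).
\]
Since $n$ is arbitrary, $2h^p(t)-h^p(2t)\le o(\sqrt t)$. By Lemma \ref{lem:h},
\[
-C\le h^p(t)=\sum_{j\ge0}2^{-j-1}\bigl(2h^p(2^jt)-h^p(2^{j+1}t)\bigr)\le o(\sqrt t).\qedhere
\]
\end{proof}

\section{Proof of the main results}\label{sec:main}

\subsection{The limit theorems for the solution}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
The reflected environment $\check L(x,t,v)=L(-x,-t,v)$ satisfies (H1)--(H3). Its metric is $\check m(x,s;y,t)=m(-y,-t;-x,-s)$. So it has the same effective Hamiltonian, and
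\[
w^{p'}(0,t)=\inf_ym^{p'}(y,0;0,t)=\inf_y\check m^{p'}(0,-t;y,0).
\]
Apply Propositions \ref{prop:lin} and \ref{prop:mean} to $\check L$, and translate time by $-t$. The right side is then approximated by $\int_{-t}^0\check\phi(\tau_{0,a}\check L)\dd a$. This equals $S_t\phi$, where $\phi(L)=\check\phi(\check L)\in\cD$. The norm in the theorem does not depend on $x$, since $S_t\phi$ is invariant under spatial shifts.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:clt} and \ref{thm:ergodic}{\rm(i)}]
Let $\phi^p_\ep$ be given by Theorem \ref{thm:lin}. Then $\sigma(\phi^p_\ep-\phi^p_{\ep'})\le\ep+\ep'$. Hence
\[
\Sigma(p,p'):=\lim_{\ep\to0}\langle\phi^p_\ep,\phi^{p'}_\ep\rangle=\lim_{t\to\infty}t^{-1}\E[w^p(0,t)w^{p'}(0,t)]
\]
exists and is positive semidefinite. It is continuous because, by Theorem \ref{thm:lin}, $t^{-1/2}\|w^{p'}(0,t)-w^p(0,t)\|_2\to0$ as $(p',t)\to(p,\infty)$.

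For fixed $\ep$, the unit-time increments of $(S_t\phi^{p_i}_\ep)_i$ form a stationary, centered, finitely dependent sequence with all moments. By the central limit theorem for such sequences \cite{HR}, the vector $(t^{-1/2}S_{s_it}\phi^{p_i}_\ep)_i$ converges to a centered Gaussian vector with covariances $(s_i\wedge s_j)\langle\phi^{p_i}_\ep,\phi^{p_j}_\ep\rangle$. Letting $\ep\to0$ proves convergence in law in Theorem \ref{thm:clt}. Lemmas \ref{lem:conc} and \ref{lem:h}, applied to $\check L$, give
\begin{equation}\label{eq:moments}
\|w^p(x,t)\|_r\le C_r\sqrt t\qquad\text{for all }r<\infty,\ t\ge1 .
\end{equation}
So all moments converge.

If $\I$ is trivial, then $\cD=\{0\}$. Theorem \ref{thm:ergodic}(i) follows from Theorem \ref{thm:lin}, compactness in $p$, and interpolation with \eqref{eq:moments}.
\end{proof}

\subsection{The limit theorem for the metric}

\begin{proof}[Proof of Theorem \ref{thm:metric}]
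The control formula gives $w^p(tv,t)\le m(0,0;tv,t)-t\ol L(v)$. Both sides are $O(\sqrt t)$ in every $L^r$, and the left side has mean $o(\sqrt t)$. By interpolation, it suffices to show that
\begin{equation}\label{eq:goal}
c_t(tv)-t\ol L(v)=o(\sqrt t).
\end{equation}
In Steps 1 and 2 we prove that
\begin{equation}\label{eq:esmall}
e^{p'}(T)=o(\sqrt T)\qquad\text{as }(p',T)\to(p,\infty).
\end{equation}
Fix a large integer $n$, and put $s=T/(n+1)$ and $t'=s/n^2$. We use the moving frame and the norm $|\cdot|_*$ associated with $p'$ and $s$. The symbol $o(\cdot)$ refers to the limit in \eqref{eq:esmall}, with $n$ fixed.

\step1 (The optimal displacement is small) Let $y\mapsto q\cdot y$ be $\lambda/(2d)$ times one of the orthonormal coordinates for $|\cdot|_*$. The Legendre transform of $\ell$ is
\[
\ell^*(q)=\ol H(p'+q)-\ol H(p')-q\cdot v_{p'} .
\]
By \eqref{eq:coercive}, $\ell^*(\pm q)\le\lambda/s$. So $\ol H(p'+q)+\ol H(p'-q)-2\ol H(p')\to0$.

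This forces $q\to0$. Otherwise, by convexity and compactness, there would be $q_0\ne0$ with $\ol H(p+q_0)+\ol H(p-q_0)=2\ol H(p)$. Since $v\in\partial\ol H(p)$, this would imply $p\pm q_0\in\partial\ol L(v)$, contrary to differentiability. Propositions \ref{prop:lin} and \ref{prop:mean} therefore give
\[
\|W^{p'}_{t'}-W^{p'\pm q}_{t'}\|_2=o(\sqrt s).
\]

Let $Y$ be an optimal endpoint for $W^{p'}_{t'}$ with $[0,1]$ erased. Use it as a competitor for the slopes $p'\pm q$:
\[
W^{p'\pm q}_{t'}\le W^{p'}_{t'}+2\nu([0,1])\mp q\cdot Y+t'\ell^*(\pm q).
\]
Thus $\|q\cdot Y\|_2\le\lambda n^{-2}+o(\sqrt s)$. Summing over the coordinates gives
$\||Y|_*\|_2\le Cn^{-2}+o(1)$.

\step2 (Reaching a deterministic endpoint) Divide $[0,ns]$ into $n^3$ intervals of length $t'$, and erase the first unit of each. On each interval, follow an optimal curve with free endpoint, starting where the previous curve ended. By (H1) and (H2), the resulting pairs $(Y_i,f_i)$ of displacements and tilted costs are independent and identically distributed. We have $\E f_i=o(\sqrt{t'})$ and $\operatorname{Var}f_i\le Ct'$.

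Let $X=\sum_iY_i$ and $\mathcal E=\{|X-\E X|_*\le1\}$. By Step 1 and Chebyshev's inequality, $\bP(\mathcal E^c)\le C/n+o(1)$. Set
\[
G=\tilde m(0,0;\E X+\zeta,T)-\sum_if_i ,
\]
so that $\|G-\E G\|_2\le C\sqrt T$. On $\mathcal E$, use the remaining time $s$ to join $X$ to $\E X+\zeta$. By \eqref{eq:cheap} and \eqref{eq:decouple}, $\E[G\one_{\mathcal E}]\le C\sqrt s+Cn^3$, where the last term accounts for the erased intervals. Therefore
\[
\bP(\mathcal E)\,\E G=\E[G\one_{\mathcal E}]+\E[(G-\E G)\one_{\mathcal E^c}]\le C\sqrt{T/n}+o(\sqrt T).
\]
Since $0\le e^{p'}(T)\le\E G+n^3\E f_1$ and $n$ is arbitrary, \eqref{eq:esmall} follows.

\step3 (The prescribed direction) The function $p'\mapsto\ol L(v)+\ol H(p')-p'\cdot v$ is nonnegative, continuous and coercive, and vanishes only at $p$. Since $e^{p'}(T)\le C\sqrt T$, only slopes tending to $p$ contribute to the supremum in \eqref{eq:Delta}. So \eqref{eq:esmall} gives $\Delta_T(v)=o(\sqrt T)$. Apply \eqref{eq:hull} with $T=t/k$ for a fixed integer $k$:
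\[
0\le c_t(tv)-t\ol L(v)\le o(\sqrt t)+C\sqrt{t/k}.
\]
Letting $t\to\infty$ and then $k\to\infty$ proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hom}]
Let $y=x-tv$. Optimality gives $p\in\partial g(y)$. Bounding $g$ from below by its supporting plane at $y$, and using $y$ as a competitor, we obtain
\[
w^p\Bigl(\frac x\ep,\frac t\ep\Bigr)\le\frac{(u^\ep-\ol u)(x,t)}\ep\le m\Bigl(\frac y\ep,0;\frac x\ep,\frac t\ep\Bigr)-\frac t\ep\ol L(v).
\]
By stationarity and Theorem \ref{thm:metric}, the outer terms differ by $o(\ep^{-1/2})$ in $L^2$. Now apply Theorem \ref{thm:clt}.
\end{proof}

\appendix
\section{Examples}\label{app}

Let $\Pi$ be a Poisson process of unit intensity on $\R^{d+1}$, and put
\[
\Theta(x,t)=\bigl(\tfrac14-\operatorname{dist}((x,t),\Pi)\bigr)_+ .
\]
This field is stationary and $1$-Lipschitz, takes values in $[0,\frac14]$, and has range of dependence $\frac12$. It is increasing in $\Pi$, so its covariance is nonnegative by the Harris--FKG inequality. The covariance is also continuous and positive at the origin. Hence, for some $c>0$,
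\begin{equation}\label{eq:var}
\operatorname{Var}\int_0^t\Theta(0,s)\dd s\ge c^2t\qquad\text{for }t\ge1 .
\end{equation}
All three examples below also satisfy the assumptions of \cite{GJTZ}.

\subsection*{Positive variance}
For $L=\frac12|v|^2+\Theta(0,t)$, we have $w^p(x,t)=\int_0^t(\Theta(0,s)-\E\Theta(0,0))\dd s$. So $\Sigma\ge c^2$.

\subsection*{Proof of Theorem \ref{thm:ergodic}(ii)}
Choose $t_k\ge16^k$ with $\theta(t_k)\le4^{-k}$. Let $\Theta_k$ be independent copies of $\Theta$, and set
\[
V(x,t)=\sum_{k\ge1}2^{-k}\Theta_k(x/t_k^2,t).
\]
This field is mixing in space, as a factor of a countable product of mixing systems.

For any potential with values in $[0,\frac14]$, an optimal curve for $u^0(0,t)$ satisfies $\int_0^t|\dot\gamma|^2\le t$, and hence $|\gamma|\le t$. So replacing $\Theta_k(x/t_k^2,s)$ by $\Theta_k(0,s)$, for one value of $k$, changes $u^0(0,t_k)$ by at most $1$. After this replacement, $u^0(0,t_k)$ is the sum of $2^{-k}\int_0^{t_k}\Theta_k(0,s)\dd s$ and an independent variable. By \eqref{eq:var},
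\[
\frac{\bigl(\operatorname{Var}u^0(0,t_k)\bigr)^{1/2}}{\theta(t_k)\sqrt{t_k}}\ge4^k\bigl(c2^{-k}-t_k^{-1/2}\bigr)\ge c2^k-1\longrightarrow\infty .
\]

\subsection*{A corner of the effective Lagrangian}
Let $d=1$, $\xi(t)=\Theta(0,t)-\E\Theta(0,0)$ and $L=|v-\xi(t)|+(|v|-1)_+^2$. Then
\[
m(0,0;0,t)=\Bigl|\int_0^t\xi(s)\dd s\Bigr| .
\]
The lower bound is the triangle inequality, and it is attained by $\dot\gamma=\xi-\fint_0^t\xi$. So $\ol L(0)=0$, and $t^{-1/2}m(0,0;0,t)$ converges to the absolute value of a nondegenerate Gaussian variable. The conclusion of Theorem \ref{thm:metric} thus fails at $v=0$.

\end{document}
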